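\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Pl}{\mathcal P_l}
\newcommand{\hf}{\tfrac12}
\newcommand{\hgl}{\widehat{\mathfrak{gl}}}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\vac}{|0\rangle}

\begin{document}
\title{A Casimir inequality and duality in\\ infinite dimensional Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
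W.~Wang decomposed the Fock spaces of free fields under fourteen dual pairs,
each formed by a finite dimensional group and a Lie algebra of infinite rank,
and found the joint highest weight vectors. We give a short proof of all these
theorems which uses neither invariant theory nor characters. A difference of
two quadratic Casimir operators acts on each candidate highest weight vector
by a sum of nonnegative integers, and the sum vanishes for just one candidate
of each type. For the two pairs involving $Osp(1,2l)$ the same inequality also
determines summands that are missing from the original statement.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Howe's theory of dual pairs \cite{H1,H2} concerns two commuting actions on one
space, each of which accounts for all the multiplicities of the other. Wang
\cite{W} developed it for Fock spaces of free fields, extending results of
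Frenkel \cite{F} and Kac and Radul \cite{KR} in type $A$. His main result is a
decomposition
\[
 \F=\bigoplus_{\sigma}V(G;\sigma)\otimes L(\fx;\Lambda(\sigma))
\]
into irreducible modules for every pair $(G,\fx)$ in Table~\ref{tab}, with
formulas for the weights $\Lambda(\sigma)$ and for the joint highest weight
vectors. The purpose of this paper is to give a simpler proof of this result.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}\hline
Fock space & Modes & Dual pairs & Theorem\\ \hline
$\F^{\otimes N/2}$ & $\hf+\Z$ & $(O(N),d_\infty)$, $(Sp(N),c_\infty)$
  & \ref{th_main}\\
$\F^{\otimes -N/2}$ & $\hf+\Z$ & $(O(N),c_\infty)$, $(Sp(N),d_\infty)$
  & \ref{th_main}\\
$\F^{\otimes l}$ & $\Z$ & $(Pin(2l),b_\infty)$, $(Pin(2l),\tilde b_\infty)$
  & \ref{th_spin}\\
$\F^{\otimes l+1/2}$ & $\Z$
  & $(Spin(2l+1),b_\infty)$, $(Spin(2l+1),\tilde b_\infty)$ & \ref{th_spin}\\
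$\F^{\otimes\pm l}$ & $\hf+\Z$ & $(GL(l),\hgl)$ & \ref{th_gl}\\
$\F^{\otimes l-1/2}$ & $\hf+\Z$ & $(Osp(1,2l),c_\infty)$ & \ref{th_osp}\\
$\F^{\otimes -l+1/2}$ & $\hf+\Z$ & $(Osp(1,2l),d_\infty)$ & \ref{th_osp}\\
\hline
\end{tabular}
\caption{the dual pairs, where $N=2l$ or $2l+1$, and $N=2l$ for $Sp(N)$}
\label{tab}
\end{table}

The exponent of $\F$ is the central charge. It is the sum of $l$ or $-l$, for
$l$ pairs of fermions or of bosonic ghosts, and of $\hf$ or $-\hf$ if there is
also a neutral fermion or boson.

The proof in \cite{W} follows Howe (see also \cite{CW}). The first fundamental
theorem of invariant theory identifies the commutant of $G$, a double
commutant theorem gives irreducibility, and the proposed highest weight
vectors are then tested pair by pair. In finite rank there is a second route,
through calculations with characters \cite{He,N}; see also \cite{Ha}. The
unified treatment of Rowe, Repka and Carvalho \cite{RRC} makes use of the
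duality between two general linear groups.

We need none of these tools. The Fock space is an algebra on a matrix of
variables. The group $G$ acts on the rows, and a subalgebra
$\fk\cong\mathfrak{gl}(n)$ of $\fx$ acts on the first $n$ columns. Casimir
operators of $\fk$ and $G$ differ by $P=\pm\sum Q_{ab}\Delta_{ab}$, where
$\Delta_{ab}\in\fx$ lowers the degree and $Q_{ab}\in\fx$ raises it. On a vector
which is highest for both $G$ and $\fk$, we write the eigenvalue of $P$ as a
sum of nonnegative integers, (\ref{eq_first}) plus (\ref{eq_second}). The sum
vanishes for only one vector of each $G$-type. Every other such vector can
therefore be lowered and then recovered by raising. This proves irreducibility
and identifies the highest weight vector at the same time, with no need to
check that the $\Delta_{ab}$ kill it. Apart from the construction of the Fock
representations, we use only the Casimir eigenvalue $(\lambda,\lambda+2\rho)$
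and the textbook facts listed in Section~\ref{sec_groups}.

The ingredients have a history. Writing a Laplacian as a difference of Casimir
operators, and finding its kernel by comparing norms of weights, is Kostant's
idea \cite{Ko}. The operator $P$ is used in \cite{BNRT} to classify unitary
representations. Its analogue on tensors is studied in \cite{BGH}, where the
spectrum is deduced from duality; we argue in the opposite direction. The
reduction to harmonic vectors goes back to \cite{KV,H1}, and the highest weight
vectors themselves are the classical ones, as in \cite{KV,H2,W,RRC}.

For $Osp(1,2l)$ the statement in the arXiv version of \cite{W} needs a
correction. All the summands listed there occur, but so does a twisted
companion of each. We prove the complete decomposition.

Sections \ref{sec_algebras} and \ref{sec_groups} fix notation for the two
members of a dual pair. Section~\ref{sec_main} gives the argument for $O(N)$
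and $Sp(N)$, and then the additional terms needed for the spin groups and
$GL(l)$. Section~\ref{sec_osp} reduces $Osp(1,2l)$ to $O(2l+1)$.

Conventions: the ground field is $\C$, representations of groups are rational,
and $l\ge1$. The set of partitions with at most $l$ parts is $\Pl$, and $Y'$
is the transpose of a partition $Y$. We write $\bi=N+1-i$.

\section{The Lie algebras of infinite rank}\label{sec_algebras}

We follow \cite{K1,W}. The Lie algebra $\hgl$ is the extension of the band
matrices $\sum_{i,j\in\Z}t_{ij}E_{ij}$ by a central element $C$, with cocycle
$\mathrm{Tr}([J,A]B)$, where $J=\sum_{i\le0}E_{ii}$. Its subalgebras of types
$B,C,D$ are spanned by $C$ and the band matrices $\sum t_{ij}X_{ij}$, where
$X_{ij}$ is
\[
\begin{array}{llll}
 d_\infty: & E_{ij}-E_{1-j,1-i},\qquad &
 c_\infty: & E_{ij}-(-1)^{i+j}E_{1-j,1-i},\\[2pt]
 \tilde b_\infty: & E_{ij}-E_{-j,-i}, &
 b_\infty: & E_{ij}-(-1)^{i+j}E_{-j,-i}.
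\end{array}
\]
Highest weights refer to the upper triangular matrices. If $\fx$ is one of
these four algebras and $\mu$ is a partition, $L(\fx;\mu,c)$ denotes the
irreducible module whose highest weight takes the value $c$ on $C$ and $\mu_a$
on $X_{aa}$ for $a\ge1$. In terms of fundamental weights this weight is
\begin{equation}\label{eq_weight}
 h_0\hL_0+\sum_{a\ge1}(\mu_a-\mu_{a+1})\hL_a,\qquad
 h_0=\begin{cases}
 2c-2\mu_1&\text{in type }B,\\
 c-\mu_1&\text{in type }C,\\
 2c-\mu_1-\mu_2&\text{in type }D.
 \end{cases}
\end{equation}
Similarly, the highest weight of $L(\hgl;\mu^+,\mu^-,c)$ takes the values
$\mu^+_a$, $-\mu^-_a$ and $c$ on $E_{aa}$, $E_{1-a,1-a}$ and $C$.

\section{Parametrization of representations of the groups}\label{sec_groups}

Finite dimensional modules over the following groups are completely reducible;
for this and for the lists below see \cite{BtD}. In each case $\fn$ denotes
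the strictly upper triangular part of the Lie algebra, and weights are
evaluated on the first $l$ diagonal entries.

\subsection{$O(N)$ and $Sp(N)$}

These groups preserve the form $(e_i,e_j)=\theta_i\delta_{i\bj}$ on $\C^N$.
Here $\theta_i=1$ for $i\le l$ and $\theta_i=\eta$ for $i>l$, with $\eta=1$
for $O(N)$ and $\eta=-1$ for $Sp(N)$. An irreducible module contains a unique
line which is killed by $\fn$ and has a weight $\lambda\in\Pl$. For $Sp(N)$
the modules are classified by $\lambda$.

Let $\tau\in O(N)$ exchange $e_l$ and $e_{l+1}$ if $N$ is even, and change the
sign of $e_{l+1}$ if $N$ is odd. It normalizes $\fn$. Suppose that $\lambda$
has $j$ nonzero parts. If $2j=N$, there is one $O(N)$-module of weight
$\lambda$, and it is a sum of two irreducible $SO(N)$-modules exchanged by
$\tau$. If $2j<N$, there are two, both irreducible under $SO(N)$. They are
labelled $\lambda$ and $\lambda\otimes\det$ according as $\tau$ acts on the
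line by $1$ or $-1$.

Let $\Sigma(G)$ be the set of labels. We attach a partition to each label by
\[
 Y(\lambda)=\lambda,\qquad
 Y(\lambda\otimes\det)=(\lambda_1,\dots,\lambda_j,1^{N-2j}).
\]

\subsection{$Pin(2l)$, $Spin(2l+1)$ and $GL(l)$}

The irreducible modules of $Pin(2l)$ and $Spin(2l+1)$ with half-integral
weights are labelled by $\lambda\in\Pl$. The module $\lambda$ contains a unique
line killed by $\fn$ of weight $\hf\mathbf1+\lambda$, where
$\mathbf1=(1,\dots,1)$. For $Pin(2l)$ it is a sum of two irreducible
$Spin(2l)$-modules exchanged by a lift $\tilde\tau$ of $\tau$. The irreducible
$GL(l)$-modules are labelled by their highest weights, the weakly decreasing
$\lambda\in\Z^l$.

Each Fock space $\F$ below is a sum of finite dimensional $G$-modules. Let
$M_\sigma\subset\F$ consist of the vectors killed by $\fn$ which have the
weight, and where relevant the $\tau$-eigenvalue, prescribed by $\sigma$. Then
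\begin{equation}\label{eq_iso}
 \F=\bigoplus_{\sigma\in\Sigma(G)}V(G;\sigma)\otimes M_\sigma ,
\end{equation}
and our task is to identify the $\fx$-modules $M_\sigma$.

\section{Duality in the fermionic and bosonic Fock spaces}\label{sec_main}
\setcounter{subsection}{-1}
\subsection{The Fock space as an algebra on a matrix}

Let $\A$ be the polynomial algebra ($\eps=1$) or the exterior algebra
($\eps=-1$) on variables $x_{ia}$, with row index $1\le i\le N$ and column
index $a\ge1$. The derivatives satisfy
$\partial_{ia}x_{jb}=\delta_{ij}\delta_{ab}+\eps x_{jb}\partial_{ia}$.
A superscript $n$ on a space denotes the part which involves only the first
$n$ columns. We always calculate there, summing column indices from $1$ to
$n$. The operators
\[
 T_{ij}=\sum_a x_{ia}\partial_{ja},\qquad L_{ab}=\sum_i x_{ia}\partial_{ib}
\]
give commuting actions of $\mathfrak{gl}(N)$ and $\fk=\mathfrak{gl}(n)$, and
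$d=\sum_aL_{aa}$ is the degree operator.

For a partition $Y$, put $\mu(Y)=Y$ if $\eps=1$ and $\mu(Y)=Y'$ if $\eps=-1$.
A nonzero vector is \emph{primitive of shape $Y$} if it is killed by the
$L_{ab}$ with $a<b$ and has $\fk$-weight $\mu(Y)$. Every highest weight vector
for $\fk$ is primitive of some shape. If $Y$ has at most $N$ parts, an example
is
\[
 v_Y=\prod_{k}\det\bigl((x_{ia})_{i,a\le k}\bigr)^{Y_k-Y_{k+1}}
 \quad(\eps=1),\qquad
 v_Y=\prod_i\prod_{a\le Y_i}x_{ia}\quad(\eps=-1).
\]
Indeed, $L_{ab}$ for $a<b$ and $T_{ij}$ for $i<j$ kill $v_Y$, because they
produce a repeated column, row or variable. For any finite sequence $\nu$ put
\[
 q_\eta(\nu)=\sum_i\nu_i(\nu_i+N+1-\eta-2i).
\]

\begin{lemma}\label{lem_shape}
Let $v\in\A^n$ be primitive of shape $Y$.
\begin{enumerate}
\item[1)] We have $\sum_{i,j}T_{ij}T_{ji}\,v=q_0(Y)v$.
\item[2)] Suppose that $v$ has degree $\alpha_i$ in row $i$ for each $i$. Then
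$Y$ has at most $N$ parts, and $s_k=\sum_{i\le k}(Y_i-\alpha_i)\ge0$ for all
$k$. If $\alpha=Y$, then $v\in\C v_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $R=\sum x_{ia}x_{jb}\partial_{ja}\partial_{ib}$. Moving the derivatives
to the right gives
\begin{equation}\label{eq_R}
 \sum T_{ij}T_{ji}=Nd+\eps R,\qquad \sum L_{ab}L_{ba}=nd+R .
\end{equation}
With $\mu=\mu(Y)$, the second sum acts on $v$ by $\sum\mu_a(\mu_a+n+1-2a)$.
So $R$ acts by $\sum\mu_a(\mu_a+1-2a)$, which is twice the sum of the contents
of the boxes of $\mu$. Transposition changes the signs of the contents, so
$\eps R$ acts by $\sum Y_i(Y_i+1-2i)$.

2) Let $\eps=-1$. A monomial of $v$ has $Y'_a$ distinct variables in column
$a$, so $Y'_a\le N$. Its first $k$ rows contain at most
$\sum_a\min(k,Y'_a)=Y_1+\dots+Y_k$ variables. Equality for all $k$ holds only
for the monomial $v_Y$.

Let $\eps=1$. As a function of a matrix, $v$ is unchanged when a multiple of a
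column is added to a later one. Such operations make a generic matrix lower
triangular, so $v$ contains a monomial in the $x_{ia}$ with $a\le i$. This
monomial involves at most $N$ columns, and its variables from the first $k$
rows lie in the first $k$ columns. Hence $Y_{N+1}=0$ and $s_k\ge0$. If
$\alpha=Y$, the monomial can only be $\prod x_{aa}^{Y_a}$. Subtracting a
multiple of $v_Y$ removes it, and must therefore leave zero.
\end{proof}

In each case below, the operators of $\fx$ which involve only the first $n$
columns form a Lie algebra $\fx^n=\fu_-+\fk+\C+\fu_+$. Here $\fk$ normalizes
$\fu_\pm$, the operators of $\fu_+$ lower the degree, and those of $\fu_-$
raise it. The strictly upper triangular part of $\fx$ consists of $\fu_+$, the
raising operators of $\fk$, and operators which differentiate in a column
beyond the $n$-th.

\begin{lemma}\label{lem_crit}
Let $M\neq0$ be an $\fx$-submodule of the Fock space. Suppose that, for every
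$n$, each of the $\fk$-modules
\[
 H^n=\{v\in M^n\mid \fu_+v=0\}\qquad\text{and}\qquad M^n/\fu_-M^n
\]
has at most one highest weight vector up to scalars. Then $M$ is an
irreducible highest weight module, and its highest weight vector is the
primitive vector of $H^n$ for large $n$.
\end{lemma}

\begin{proof}
Take $n$ with $M^n\ne0$. Every $\fk$-submodule of $M^n$ is graded by $d$ and
completely reducible. The lowest component $M_0$ of $M^n$ lies in $H^n$ and
injects into $M^n/\fu_-M^n$. By hypothesis both modules are then irreducible,
so $H^n=M_0$ and $M^n=M_0+\fu_-M^n$. Thus $M_0$ generates $M^n$, by induction
on the degree. A nonzero $\fx^n$-submodule has its lowest component in $H^n$,
hence contains $M_0$ and equals $M^n$. So $M=\bigcup M^n$ is irreducible. The
primitive vector of $H^n$ is killed by the strictly upper triangular part of
$\fx$.
\end{proof}

\subsection{Modes in $\hf+\Z$: dual pairs with $O(N)$ and $Sp(N)$}
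\label{sub_main}

Let $G=O(N)$ or $Sp(N)$, and let $\fx=c_\infty$ if $\eps\eta=1$ and
$\fx=d_\infty$ if $\eps\eta=-1$. We write $\psi^{\pm,p}$ $(1\le p\le l)$ for
the charged fields and $\phi$ for the neutral one, whatever their statistics.
We identify $\F^{\otimes-\eps N/2}$ with $\A$ by
\begin{equation}\label{eq_dict}
 x_{pa}=\psi^{+,p}_{1/2-a},\qquad x_{\bar pa}=t_a\psi^{-,p}_{1/2-a},\qquad
 x_{l+1,a}=t_a\phi_{1/2-a}\ \ (N\text{ odd}),
\end{equation}
where $t_a=1$ for $d_\infty$, and $t_a=(-1)^{a-1}$ in the twisted case
$c_\infty$.

The free field actions of \cite{FF,W} now read as
follows.\footnote{A few of the generating functions printed in \cite{W} for
bosonic and twisted fields need sign changes to give commuting actions with the
stated central charge. Our formulas fix these signs.}
The group $G$ acts on the rows, and its Lie algebra is spanned by
$K_{ij}=T_{ij}-\theta_i\theta_jT_{\bj\bi}$. The element $C$ acts by
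$-\eps N/2$. For $a,b\ge1$ the element $X_{ab}$ acts by $L_{ab}$, while
$X_{a,1-b}$ and $X_{1-a,b}$ act, up to sign, by
\begin{equation}\label{eq_Q}
 Q_{ab}=\sum_i\theta_ix_{ia}x_{\bi b},\qquad
 \Delta_{ab}=\sum_i\theta_i\partial_{ia}\partial_{\bi b}.
\end{equation}
These span $\fu_-$ and $\fu_+$ respectively. In $L_{ab}$, $Q_{ab}$ and
$\Delta_{ab}$ the row indices are contracted with $G$-invariant tensors, so
$\fx$ commutes with $G$. Put
\[
 P=\eps\sum_{a,b}Q_{ab}\Delta_{ab}.
\]

\begin{lemma}\label{lem_cas}
If $v\in\A^n$ is primitive of shape $Y$, has $G$-weight $\lambda$ and is killed
by $\fn$, then $Pv=(q_\eta(Y)-q_\eta(\lambda))v$.
\end{lemma}

\begin{proof}
The Casimir operator $\Omega=\hf\sum K_{ij}K_{ji}$ acts on $v$ by
$(\lambda,\lambda+2\rho)=q_\eta(\lambda)$. We have
$K_{\bj\bi}=-\theta_i\theta_jK_{ij}$ and $\theta_i\theta_\bi=\eta$. Moving one
derivative to the right, we get
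\begin{equation}\label{eq_cas}
 \Omega=\sum T_{ij}T_{ji}
 -\sum\theta_i\theta_j\,x_{ia}\partial_{ja}x_{\bi b}\partial_{\bj b}
 =\sum T_{ij}T_{ji}-\eta d-P .
\end{equation}
Now apply Lemma \ref{lem_shape}, part 1).
\end{proof}

The next inequality is the heart of the proof.

\begin{lemma}\label{lem_ineq}
If $v\in\A^n$ is primitive of shape $Y$ and has $G$-weight $\lambda\in\Pl$,
then $q_\eta(Y)\ge q_\eta(\lambda)$. If equality holds, then
$v\in\C v_{Y(\sigma)}$ for a label $\sigma=\lambda$ or $\lambda\otimes\det$ in
$\Sigma(G)$.
\end{lemma}

\begin{proof}
For $\alpha\in\Z^N$ define $\alpha^\flat\in\Z^l$ by
$\alpha^\flat_i=\alpha_i-\alpha_\bi$. Splitting $v$ into components, we may
assume that it has row degrees $\alpha$, so that $\alpha^\flat=\lambda$. We
compare both $Y$ and $\lambda$ with $Y^\flat\in\Pl$.

First, collecting the terms with indices $i$ and $\bi$ gives
\begin{equation}\label{eq_first}
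 q_\eta(Y)-q_\eta(Y^\flat)
 =2\sum_{i\le l}Y_\bi\,(Y_i-\eta)+\bigl[Y_{l+1}(Y_{l+1}-\eta)\bigr],
\end{equation}
where the bracket is present only for odd $N$. Every term is nonnegative,
because $Y_i\ge Y_\bi\ge0$ are integers and $\eta\le1$.

Second, put $\xi_i=-\xi_\bi=Y^\flat_i+\lambda_i+N+1-\eta-2i$ for $i\le l$, and
$\xi_{l+1}=0$ if $N$ is odd. Summation by parts gives
\begin{equation}\label{eq_second}
\begin{split}
 q_\eta(Y^\flat)-q_\eta(\lambda)
 &=\sum_{i\le l}(Y^\flat_i-\lambda_i)\xi_i\\
 &=\sum_{i\le N}(Y_i-\alpha_i)\xi_i
 =\sum_{k<N}s_k(\xi_k-\xi_{k+1}).
\end{split}
\end{equation}
Again every term is nonnegative, because $s_k\ge0$ by Lemma~\ref{lem_shape}
and $\xi_1>\dots>\xi_l\ge0$. This proves the inequality.

Suppose that all terms vanish. If $\xi_l>0$, then all $s_k=0$. If $\xi_l=0$,
then $G=O(2l)$ and $Y^\flat_l=\lambda_l=0$; here $s_k=0$ for $k\ne l$, and so
$2s_l=Y^\flat_l-\lambda_l=0$ too. Hence $\alpha=Y$, which gives
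$\lambda=Y^\flat$ and $v\in\C v_Y$.

If $Y$ has at most $l$ parts, then $Y=\lambda$. Otherwise let it have $N-j>l$
parts. The term of (\ref{eq_first}) containing $Y_{N-j}$ vanishes only if
$Y_{j+1}=\eta$. Since $Y_{j+1}\ge Y_{N-j}\ge1$, we get $\eta=1$ and
$Y=(Y_1,\dots,Y_j,1^{N-2j})=Y(\lambda\otimes\det)$.
\end{proof}

\begin{theorem}\label{th_main}
\begin{enumerate}
\item[1)] As a $(G,\fx)$-module,
\[
 \F^{\otimes-\eps N/2}=\bigoplus_{\sigma\in\Sigma(G)}
 V(G;\sigma)\otimes L\bigl(\fx;\mu(Y(\sigma)),-\eps N/2\bigr).
\]
\item[2)] Under $\mathrm{Lie}\,G$ and $\fx$, the summand $\sigma$ is
irreducible with highest weight vector $v_{Y(\sigma)}$, unless $G=O(2l)$ and
$\sigma=\lambda$ with $\lambda_l>0$. In that case it has two irreducible
components, with highest weight vectors $v_\lambda$ and $\tau v_\lambda$ of
weights $(\lambda_1,\dots,\lambda_{l-1},\pm\lambda_l)$.
\end{enumerate}
\end{theorem}

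\begin{proof}
Let $\sigma$ be $\lambda$ or $\lambda\otimes\det$. The vector $v_{Y(\sigma)}$
is killed by $\fn$ and has weight $\lambda$. When both labels exist, $\tau$
fixes $v_\lambda$. It changes the sign of $v_{Y(\lambda\otimes\det)}$, acting
only on the first column or on the largest determinant. So
$v_{Y(\sigma)}\in M_\sigma$, and $M_\sigma\neq0$.

Let $v\in M_\sigma^n$ be primitive and not a multiple of $v_{Y(\sigma)}$. By
Lemmas \ref{lem_cas} and \ref{lem_ineq}, $Pv$ is a nonzero multiple of $v$.
Since $P\in\fu_-\fu_+$, it follows that $v\notin H^n$ and
$v\in\fu_-M_\sigma^n$. By complete reducibility, every highest weight vector of
$M_\sigma^n/\fu_-M_\sigma^n$ lifts to a primitive vector. Hence
Lemma~\ref{lem_crit} applies, and $M_\sigma$ is irreducible with highest weight
vector $v_{Y(\sigma)}$. Both parts now follow from (\ref{eq_iso}) and
Section~\ref{sec_groups}.
\end{proof}

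\begin{remark}
Under (\ref{eq_dict}) these vectors become, up to sign, the products of the
operators $\Xi$ (fermions) and $\Gamma$ (bosons) of \cite{W}. The highest
weights are distinct, and (\ref{eq_weight}) puts them in the form given there.
For example, let $\lambda$ have $j$ parts, of which $i$ exceed $1$. For
$(O(N),d_\infty)$ the label $\lambda$ gives
\[
 (N-i-j)\hL_0+(j-i)\hL_1+\sum_{k\le i}\hL_{\lambda_k},
\]
and for $\lambda\otimes\det$ the first two coefficients are exchanged.
\end{remark}

\subsection{Modes in $\Z$: dual pairs with $Pin(2l)$ and $Spin(2l+1)$}

Now $\eps=-1$ and all $\theta_i=1$. In (\ref{eq_dict}) replace $1/2-a$ by $-a$,
and take $t_a=1$ for $\fx=\tilde b_\infty$ and $t_a=(-1)^a$ for $\fx=b_\infty$.
The same formulas with $a=0$ define the zero modes $z_i$. They anticommute
with all $x_{ia}$ and $\partial_{ia}$, and satisfy
\[
 z_iz_j+z_jz_i=\delta_{i\bj},\qquad z_p\vac=0\quad(p\le l).
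\]
Thus $\F^{\otimes N/2}=\A\otimes\mathcal S$, where $\mathcal S$ is generated
from $\vac$ by the $z_i$. Under $S_{ij}=z_iz_\bj-\hf\delta_{ij}$, the space
$\mathcal S$ is the sum of the two half-spin modules of $\mathfrak{so}(2l)$, or
of two spin modules of $\mathfrak{so}(2l+1)$. Its weights are
$\hf\mathbf1-\beta$ with $\beta\in\{0,1\}^l$. The weight space with $\beta=0$
is killed by $\fn$. It is spanned by $\vac$ and, for odd $N$, by $\phi_0\vac$.

On the Fock space $\mathfrak{so}(N)$ acts by $K_{ij}+S_{ij}$. The algebra $\fx$
acts with $C=N/2$ by the operators $L_{ab}$, $Q_{ab}$, $\Delta_{ab}$ and
\[
 X_{a0}=\sum_ix_{ia}z_\bi\in\fu_-,\qquad
 X_{0a}=\sum_iz_i\partial_{ia}\in\fu_+ .
\]
Let $G$ be $Pin(2l)$ or $Spin(2l+1)$, realized in the Clifford algebra of the
$z_i$. An element $g\in G$ acts by $\bar g\otimes g$, where $\bar g\in O(N)$ is
conjugation by $g$ on the span of the $z_i$. As before, $\fx$ consists of
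invariant contractions and commutes with $G$. For odd $N$ both actions preserve
the even and odd parts of the Fock space.

\begin{theorem}\label{th_spin}
Let $\F$ be $\F^{\otimes l}$ if $N=2l$, and the even or the odd part of
$\F^{\otimes l+1/2}$ if $N=2l+1$.
\begin{enumerate}
\item[1)] As a $(G,\fx)$-module,
$\F=\bigoplus_{\lambda\in\Pl}V(G;\lambda)\otimes L(\fx;\lambda',N/2)$.
\item[2)] For $N=2l$ the joint highest weight vectors in the summand $\lambda$
are $v_\lambda\vac$ and $(\tau v_\lambda)\psi_0^{-,l}\vac$. For $N=2l+1$ the
joint highest weight vector is whichever of $v_\lambda\vac$ and
$v_\lambda\phi_0\vac$ lies in $\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Casimir operator of the $K_{ij}+S_{ij}$, minus the scalar Casimir operator
of $\mathcal S$, equals $\Omega+2\sum T_{ij}S_{ji}$. It acts on $M_\lambda$ by
$q_1(\hf\mathbf1+\lambda)-q_1(\hf\mathbf1)=q_0(\lambda)$. Since
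$S_{ji}=\hf\delta_{ij}-z_\bi z_j$, we have
$2\sum T_{ij}S_{ji}=d-2\sum X_{a0}X_{0a}$. So by (\ref{eq_cas}) with $\eta=1$,
the operator
\[
 P+2\sum_aX_{a0}X_{0a}\in\fu_-\fu_+
\]
acts by $q_0(Y)-q_0(\lambda)$ on a primitive $v\in M_\lambda^n$ of shape $Y$.

Expand $v$ in a weight basis of $\mathcal S$ and by row degrees. Each nonzero
coefficient is primitive of shape $Y$, with $\alpha^\flat=\lambda+\beta$. Use
(\ref{eq_first}) and (\ref{eq_second}) with $\eta=0$. The last line of
(\ref{eq_second}) gains the term $\sum_{i\le l}\beta_i\xi_i$, and now
$\xi_l>0$. Hence the eigenvalue vanishes only if $\beta=0$, $\alpha=Y$ and
$Y\in\Pl$. In that case $v$ is a multiple of whichever of $v_\lambda\vac$ and
$v_\lambda\phi_0\vac$ lies in $\F$. This vector belongs to $M_\lambda$, so
Lemma~\ref{lem_crit} applies as in the proof of Theorem~\ref{th_main}.
For $N=2l$ the second vector is obtained by applying $\tilde\tau$, which sends
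$\vac$ to a multiple of $\psi_0^{-,l}\vac$.
\end{proof}

\subsection{Dual pair $(GL(l),\hgl)$}

Here $N=l$, and $\F^{\otimes-\eps l}$ is the product of two copies of $\A$, on
the variables $x^+_{ia}=\psi^{+,i}_{1/2-a}$ and
$x^-_{ia}=\psi^{-,\bi}_{1/2-a}$. The Lie algebra of $GL(l)$ acts by
$K_{ij}=T^+_{ij}-T^-_{\bj\bi}$. In $\hgl$ we have $C=-\eps l$, and
$\fk=\mathfrak{gl}(n)\oplus\mathfrak{gl}(n)$ is spanned by $E_{ab}=L^+_{ab}$
and $E_{1-b,1-a}=-L^-_{ab}$. Up to sign, $E_{a,1-b}$ and $E_{1-b,a}$ act by
\[
 Q_{ab}=\sum_ix^+_{ia}x^-_{\bi b},\qquad
 \Delta_{ab}=\sum_i\partial^+_{ia}\partial^-_{\bi b},
\]
which span $\fu_-$ and $\fu_+$. All these operators are $GL(l)$-invariant
contractions. For $\lambda\in\Sigma(GL(l))$ define partitions $\lambda^\pm$ by
$\lambda^+_i=\max(\lambda_i,0)$ and $\lambda^-_i=\max(-\lambda_\bi,0)$.

\begin{theorem}\label{th_gl}
\begin{enumerate}
\item[1)] As a $(GL(l),\hgl)$-module,
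\[
 \F^{\otimes-\eps l}=\bigoplus_{\lambda\in\Sigma(GL(l))}V(GL(l);\lambda)
 \otimes L\bigl(\hgl;\mu(\lambda^+),\mu(\lambda^-),-\eps l\bigr).
\]
\item[2)] The joint highest weight vector in the summand $\lambda$ is
$v_{\lambda^+}(x^+)\,v_{\lambda^-}(x^-)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Casimir operator
\[
 \sum K_{ij}K_{ji}=\sum T^+_{ij}T^+_{ji}+\sum T^-_{ij}T^-_{ji}
 -2\eps\sum Q_{ab}\Delta_{ab}
\]
acts on $M_\lambda$ by $q_0(\lambda)$. A highest weight vector
$v\in M_\lambda^n$ for $\fk$ is a sum of products of primitive vectors of
fixed shapes $Y^+$ and $Y^-$. Consider any of its components, with row degrees
$\alpha^\pm$, so that $\lambda_i=\alpha^+_i-\alpha^-_\bi$. Put
$\nu_i=Y^+_i-Y^-_\bi$ and $\xi_i=\nu_i+\lambda_i+l+1-2i$. The eigenvalue of
$2\eps\sum Q_{ab}\Delta_{ab}$ on $v$ is the sum of
\begin{align*}
 q_0(Y^+)+q_0(Y^-)-q_0(\nu)&=2\sum_iY^+_iY^-_\bi,\\
 q_0(\nu)-q_0(\lambda)&=\sum_{k<l}(s^+_k+s^-_{l-k})(\xi_k-\xi_{k+1}).
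\end{align*}
The sequence $\xi$ is strictly decreasing. So by Lemma~\ref{lem_shape} the
eigenvalue vanishes only if $\alpha^\pm=Y^\pm=\lambda^\pm$, and then $v$ is a
multiple of the vector in 2). That vector belongs to $M_\lambda$, so
Lemma~\ref{lem_crit} applies as before.
\end{proof}

\section{Duality in the Fock spaces $\F^{\otimes\pm(l-1/2)}$}\label{sec_osp}

Let $N=2l+1$ and $m=l+1$. The Fock space $\F=\F^{\otimes-\eps(l-1/2)}$ is the
free supercommutative algebra on the variables (\ref{eq_dict}), with $\phi$
rescaled by a constant. Row $i$ has parity $p_i$, where $(-1)^{p_i}=\eps$ for
$i\ne m$ and $(-1)^{p_m}=-\eps$. Take $\theta_i=1$ for $i\le m$ and
$\theta_i=-1$ for $i>m$. The operators $L_{ab}$ and (\ref{eq_Q}) give the
action of $\fx=c_\infty$ if $\eps=-1$, and of $\fx=d_\infty$ if $\eps=1$. They
commute with the superalgebra $\mathfrak{osp}(1,2l)$ spanned by
\[
 K_{ij}=T_{ij}-(-1)^{p_i(p_i+p_j)}\theta_i\theta_jT_{\bj\bi},
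\]
and with the change of sign $\tau$ in row $m$. Together these define the action
of $G=Osp(1,2l)$, which has two components.

Finite dimensional $\mathfrak{osp}(1,2l)$-modules are completely reducible, and
the irreducible ones are classified up to parity by their highest weights
$\lambda\in\Pl$ \cite{DH,K2}. As $\tau$ acts on the highest weight line by $1$
or $-1$, we use the labels $\lambda$ and $\lambda\otimes\det$ of $O(2l+1)$.
Then (\ref{eq_iso}) holds for $G$.

A monomial of degree at most one in row $m$ does not depend on the parity of
that row. We may therefore regard it either as an element of $\F$ or as an
element of the algebra $\A$ for $O(2l+1)$, compatibly with $\fk$, $\tau$ and
weights. This applies in particular to the monomials of $v_{Y(\sigma)}$.

\begin{theorem}\label{th_osp}
\begin{enumerate}
\item[1)] As an $(Osp(1,2l),\fx)$-module,
\[
 \F=\bigoplus_{\sigma\in\Sigma(O(2l+1))}
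 V(G;\sigma)\otimes L\bigl(\fx;\mu(Y(\sigma)),-\eps(l-\hf)\bigr).
\]
\item[2)] The joint highest weight vector for $\sigma=\lambda$ is $v_\lambda$.
For $\sigma=\lambda\otimes\det$ it is the unique vector which is killed by all
$\Delta_{ab}$ and agrees with $v_{Y(\sigma)}$ up to terms of degree at least
two in row $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Casimir operator is $\Omega=\frac{\eps}{2}\sum(-1)^{p_j}K_{ij}K_{ji}$.
We have $\sum_j(-1)^{p_j}=\eps(2l-1)$ and
$(-1)^{p_i}\theta_i\theta_\bi=-\eps$. Moving derivatives to the right gives
\begin{align*}
 \eps\Omega&=\sum(-1)^{p_j}T_{ij}T_{ji}
   -\sum(-1)^{p_ip_j}\theta_i\theta_jT_{ij}T_{\bi\bj}\\
 &=\bigl(\eps(2l-1)d+R\bigr)-\Bigl(-\eps d+\sum Q_{ab}\Delta_{ab}\Bigr),
\end{align*}
and the second formula in (\ref{eq_R}) still holds. Thus
$\Omega=2ld+\eps R-P$, exactly as for $O(2l+1)$. The vector $v_\lambda$
involves only the first $l$ rows, so it lies in $M_\lambda$ and is killed by
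$\fu_+$. Evaluating on it, we see that $\Omega=q_1(\lambda)$ on the module of
highest weight $\lambda$. Hence Lemma~\ref{lem_cas} holds in $\F$ with
$\eta=1$.

Fix $\sigma=\lambda$ or $\lambda\otimes\det$, and let $M=M_\sigma$. Let
$B\subset\F^n$ be spanned by the monomials of weight $\lambda$ whose degree in
row $m$ is $0$ or $1$ respectively. We claim that $H^n$ and $M^n/\fu_-M^n$ are
isomorphic to $\fk$-submodules of $B$. This is the classical argument by which
a harmonic polynomial is determined by its Cauchy data. We have
\[
 \Delta_{ab}=\partial_{ma}\partial_{mb}+\cdots,\qquad
 Q_{ab}=x_{ma}x_{mb}+\cdots,
\]
where the omitted terms do not involve row $m$. If $\fu_+$ kills a nonzero
vector, then all $\partial_{ma}\partial_{mb}$ kill its part of lowest degree in
row $m$, so that degree is at most one. Thus $H^n$ projects injectively to $B$.
Likewise, modulo $\fu_-\F^n$ the degree in row $m$ can be lowered in steps of
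two until it is at most one. By (\ref{eq_iso}), $M^n/\fu_-M^n$ embeds in
$\F^n/\fu_-\F^n$, and hence in a quotient of $B$. The claim follows by complete
reducibility.

The operator $P$ is zero on both modules, so their highest weight vectors have
shapes $Y$ with $q_1(Y)=q_1(\lambda)$. Regard $B$ as a subspace of $\A$. By
Lemma~\ref{lem_ineq} for $O(2l+1)$, the images of these vectors in $B$ are
multiples of $v_{Y(\sigma)}$. Lemma~\ref{lem_crit} now gives both parts of the
theorem, provided that $M_\sigma\ne0$.

It remains to check this for $\sigma=\lambda\otimes\det$. Take first $\eps=-1$
and a single column. Multiplication by $Q_{11}=x_{m1}^2+\cdots$ embeds the
component of degree $2l-1$, of dimension $4^l-1$, in the component of degree
$2l+1$, of dimension $4^l$. A complementary submodule is a line, hence trivial.
So the $(2l+1)$-st tensor power of the natural module has a nonzero
$\mathfrak{osp}(1,2l)$-invariant. For either $\eps$, we may realize it as a
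vector $w\in\F$ which is multilinear in $2l+1$ columns not used by $v_\lambda$.
Having weight zero and odd degree, $w$ satisfies $\tau w=-w$. Therefore
$0\ne v_\lambda w\in M_{\lambda\otimes\det}$.
\end{proof}

\begin{remark}
The summands $\sigma=\lambda$, with their weights and vectors, are those listed
in \cite{W}. They cannot exhaust $\F$: the invariant $w$ has odd degree,
whereas the $\fx$-module generated by $\vac$ lies in even degrees. The vector
$w$ is a case of Sergeev's super Pfaffian, see \cite{LZ}. In finite rank, an
abstract duality for the disconnected supergroup is proved in \cite{MS}. It is
made explicit for the partner $\mathfrak{osp}(2|2)$ in \cite{LM}, where the
same doubling appears.
\end{remark}

\begin{thebibliography}{BNRT}

\bibitem[BNRT]{BNRT} B. Bakalov, N. Nikolov, K.-H. Rehren and I. Todorov,
\emph{Unitary positive-energy representations of scalar bilocal quantum
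fields}, Comm. Math. Phys. 271 (2007), 223--246.

\bibitem[BtD]{BtD} T. Br\"ocker and T. tom Dieck,
\emph{Representations of compact Lie groups}, Springer, 1985.

\bibitem[BGH]{BGH} D. Bulgakova, Y. Goncharov and T. Helpin,
\emph{Construction of the traceless projection of tensors via the Brauer
algebra}, arXiv:2212.14496.

\bibitem[CW]{CW} S.-J. Cheng and W. Wang,
\emph{Dualities and representations of Lie superalgebras},
Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[DH]{DH} D. Djokovi\'c and G. Hochschild,
\emph{Semisimplicity of 2-graded Lie algebras II},
Illinois J. Math. 20 (1976), 134--143.

\bibitem[FF]{FF} A. Feingold and I. Frenkel,
\emph{Classical affine algebras}, Adv. Math. 56 (1985), 117--172.

\bibitem[F]{F} I. Frenkel,
\emph{Representations of affine Lie algebras, Hecke modular forms and
Korteweg--de Vries type equations}, Lecture Notes in Math. 933 (1982), 71--110.

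\bibitem[Ha]{Ha} K. Hasegawa,
\emph{Spin module versions of Weyl's reciprocity theorem for classical
Kac--Moody Lie algebras}, Publ. RIMS 25 (1989), 741--828.

\bibitem[He]{He} K. Helmers,
\emph{Symplectic invariants and Flowers' classification of shell model states},
Nuclear Phys. 23 (1961), 594--611.

\bibitem[H1]{H1} R. Howe, \emph{Remarks on classical invariant theory},
Trans. Amer. Math. Soc. 313 (1989), 539--570.

\bibitem[H2]{H2} R. Howe,
\emph{Perspectives on invariant theory: Schur duality, multiplicity-free
actions and beyond}, The Schur lectures (1992), Bar-Ilan Univ., 1995, 1--182.

\bibitem[K1]{K1} V. Kac, \emph{Infinite dimensional Lie algebras},
third edition, Cambridge Univ. Press, 1990.

\bibitem[K2]{K2} V. Kac, \emph{Representations of classical Lie superalgebras},
Lecture Notes in Math. 676 (1978), 597--626.

\bibitem[KR]{KR} V. Kac and A. Radul,
\emph{Representation theory of the vertex algebra $W_{1+\infty}$},
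Transform. Groups 1 (1996), 41--70.

\bibitem[KV]{KV} M. Kashiwara and M. Vergne,
\emph{On the Segal--Shale--Weil representations and harmonic polynomials},
Invent. Math. 44 (1978), 1--47.

\bibitem[Ko]{Ko} B. Kostant,
\emph{Lie algebra cohomology and the generalized Borel--Weil theorem},
Ann. of Math. 74 (1961), 329--387.

\bibitem[LM]{LM} R. L\'avi\v cka and A. Merino,
\emph{Howe duality for the dual pair $(SpO(2n|1),\mathfrak{osp}(2|2))$},
arXiv:2506.04075.

\bibitem[LZ]{LZ} G. Lehrer and R. Zhang,
\emph{Invariants of the orthosymplectic Lie superalgebra and super Pfaffians},
arXiv:1507.01329.

\bibitem[MS]{MS} A. Merino and H. Salmasian,
\emph{Classification and double commutant property for dual pairs in an
orthosymplectic Lie supergroup}, Transform. Groups.

\bibitem[N]{N} K. Neerg\aa rd, \emph{Fock space dualities}, arXiv:2005.13843.

\bibitem[RRC]{RRC} D. Rowe, J. Repka and M. Carvalho,
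\emph{Simple unified proofs of four duality theorems},
J. Math. Phys. 52 (2011), 013507.

\bibitem[W]{W} W. Wang,
\emph{Duality in infinite dimensional Fock representations},
Commun. Contemp. Math. 1 (1999), 155--199; arXiv:q-alg/9710035.

\end{thebibliography}
\end{document}
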